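\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Li's theorem on CMV matrices and dressing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite CMV matrix is a product of two block diagonal unitary matrices.
Li proved that each factor ranges over a dressing orbit in $U(n)$, and that
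multiplication is a Poisson diffeomorphism from the product of the two orbits
onto the set of CMV matrices. In this note, we obtain both orbits from a single
product of $2\times2$ matrices, and we invert the multiplication map by a closed
formula.
\end{abstract}

\maketitle

\section{Introduction}

The matrices of Cantero, Moral and Vel\'azquez \cite{CMV} play the same role for
orthogonal polynomials on the unit circle as Jacobi matrices do for orthogonal
polynomials on the real line (see \cite{S}). The parallel extends to integrable
systems: Jacobi matrices are Lax operators for the Toda lattice, and Nenciu
\cite{N} showed that CMV matrices are Lax operators for the defocusing
Ablowitz--Ladik equation.

It also extends to Poisson geometry. The finite Jacobi matrices of given trace
form a coadjoint orbit, and Li \cite[Theorem 2.4]{L} found the unitary
counterpart of this fact. The two factors of a finite CMV matrix sweep out two
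dressing orbits of the Poisson Lie group $U(n)$, and multiplication identifies
the product of these orbits with the set of CMV matrices. Independently, Killip
and Nenciu \cite[Section 4]{KN} proved that the CMV matrices of given determinant
form one symplectic leaf, by an argument which goes through the tangent spaces
of the leaves. Li's method was later extended to Floquet CMV matrices in
\cite{LN}. These results fit into the general description of the leaves of a
compact Poisson Lie group by Bruhat cells and reduced words \cite{LW},
\cite{So}, \cite{Lu}, which we shall not use.

In \cite{L}, an orbit is identified by proving two inclusions. For the first,
two expressions for the dressing action are compared to show that a point of the
orbit is both unitary and block triangular, hence block diagonal. The signs of
an entry and of the determinant of each block are then tracked, and the unitary
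blocks with these signs are classified. For the second, an explicit
factorization is exhibited. Our observation is that the whole first argument
can be dropped. Since the Iwasawa decomposition is unique, a dressing
transformation produces a given matrix if and only if a certain product is
triangular with positive diagonal. This amounts to one scalar equation for each
$2\times2$ block, namely \eqref{key} below, and the equation can be solved for
either of its two sides. We get both inclusions at once, for both factors and
both parities of $n$. The $2\times2$ product involved is a familiar one, and
its sources are given in Remark \ref{credit}.

That multiplication is a diffeomorphism onto the CMV matrices is stated in
\cite{L} without proof. We prove it by writing down the inverse \eqref{inv}, with
no recursion on the Verblunsky coefficients. The theorem of Killip and Nenciu
then follows in a few lines. Apart from the Iwasawa decomposition and elementary
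Poisson geometry, we quote only the two general facts (i) and (ii) of Section 2,
which are also the starting point of \cite{L}.

\section{CMV matrices and dressing orbits}

Let $n\ge2$, and number rows and columns from $0$ to $n-1$. We write $G$ for the
real Lie group $GL(n,\C)$, $K$ for $U(n)$, and $B$ for the group of lower
triangular matrices with positive diagonal. By the Iwasawa decomposition, each
$g\in G$ can be written in exactly one way as $g=g_+g_-^{-1}$ with $g_+\in K$ and
$g_-\in B$, and the factors are smooth functions of $g$. Uniqueness gives, for
$k\in K$,
\begin{equation}\label{iwa}
(kg)_+=kg_+,\qquad\text{and}\qquad g_+=k\iff k^*g\in B .
\end{equation}

Let $\Pi_\fk$, $\Pi_\fb$ be the projections for the corresponding splitting
$\mathfrak g=\fk\oplus\fb$ of Lie algebras, and put $J=\Pi_\fk-\Pi_\fb$. Since
$\tr(XY)$ is real on $\fk\times\fk$ and on $\fb\times\fb$, both subalgebras are
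isotropic for the invariant pairing $(X,Y)=\operatorname{Im}\tr(XY)$. The
associated Sklyanin bracket on $G$ is
\[
\{\varphi,\psi\}_J=(JD'\varphi,D'\psi)-(JD\varphi,D\psi),
\]
where $(D\varphi(g),X)$ and $(D'\varphi(g),X)$ are the derivatives at $s=0$ of
$\varphi(e^{sX}g)$ and $\varphi(ge^{sX})$. We recall two facts from the general
theory of Semenov-Tian-Shansky \cite{STS}.
\begin{itemize}
\item[(i)] $\{\cdot,\cdot\}_J$ is a Poisson bracket, and multiplication
$G\times G\to G$ is a Poisson map for the product structure on $G\times G$.
\item[(ii)] The symplectic leaf through $x\in G$ is the dressing orbit
\[
\cL_x=\{\,g_+^{-1}x\,(x^{-1}gx)_+\mid g\in G\,\}.
\]
\end{itemize}
At unitary points the orbits take the following standard form (cf.\ \cite{LW}).

\begin{proposition}\label{orb}
If $x\in K$, then $\cL_x=\{(bx)_+\mid b\in B\}$. In particular, $K$ is a Poisson
submanifold of $G$, and the multiplication $m:K\times K\to K$ is a Poisson map.
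\end{proposition}

\begin{proof}
By \eqref{iwa}, $g_+^{-1}x(x^{-1}gx)_+=(g_+^{-1}gx)_+=(g_-^{-1}x)_+$, and
$g_-^{-1}$ runs through $B$. Thus $K$ is a union of leaves, and the last
assertion follows from (i).
\end{proof}

We now recall the matrices in question. Let $\D$ be the open unit disk, and fix
$\eta\in\C$ with $|\eta|=1$. For $\alpha_0,\dots,\alpha_{n-2}\in\D$, put
\[
\rho_j=(1-|\alpha_j|^2)^{1/2},\qquad
\theta_j=\begin{pmatrix}\bar\alpha_j&\rho_j\\ \rho_j&-\alpha_j\end{pmatrix}
\quad(0\le j\le n-2),\qquad \theta_{n-1}=\eta .
\]

\begin{definition}
The \emph{CMV matrix} with Verblunsky coefficients $\alpha_0,\dots,\alpha_{n-2}$
is the product $g^eg^o$ of the $n\times n$ unitary matrices
\[
g^e=\diag(\theta_0,\theta_2,\dots),\qquad g^o=\diag(1,\theta_1,\theta_3,\dots).
\]
We denote by $\cT^e$, $\cT^o$ and $\cC$ the sets of all $g^e$, all $g^o$ and all
CMV matrices. The matrices $g^e$, $g^o$ for which every $\alpha_j$ vanishes are
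denoted by $x^e_f$, $x^o_f$.
\end{definition}

\begin{remark}
(a) The case treated in \cite{L} is $\eta=-1$. Since
$\det(g^eg^o)=(-1)^{n-1}\eta$, fixing $\eta$ means fixing the determinant.

(b) For $j\le n-2$, the block $\theta_j$ occupies rows and columns $j$, $j+1$. As
$\bar\alpha_j$ is one of its entries, $\cT^e$ and $\cT^o$ are embedded
submanifolds of $K$, with the even and the odd $\alpha_j$ as global coordinates.
\end{remark}

We can now state and prove Li's theorem.

\begin{theorem}[Li \cite{L}]\label{main}
\textup{(a)} $\cL_{x^e_f}=\cT^e$.

\textup{(b)} $\cL_{x^o_f}=\cT^o$.

\textup{(c)} $\cS=\cL_{x^e_f}\times\cL_{x^o_f}$ is a symplectic leaf of
$K\times K$ with the product structure. The set $\cC$ of CMV matrices is a
Poisson submanifold of $K$, and $m$ restricts to a Poisson diffeomorphism of
$\cS$ onto $\cC$.
\end{theorem}

\begin{proof}
(a), (b) Let $(x,\cT)$ be either $(x^e_f,\cT^e)$ or $(x^o_f,\cT^o)$, and take
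$b\in B$ and $t\in\cT$. By \eqref{iwa}, $(bx)_+=t$ means that $t^*bx\in B$. This
matrix is block lower triangular for the block structure shared by $t$ and $x$,
so only its diagonal blocks need to be examined. A $1\times1$ block is a diagonal
entry of $b$, which is positive. The block in rows $j$, $j+1$ is
\begin{equation}\label{prod}
\begin{pmatrix}\alpha_j&\rho_j\\ \rho_j&-\bar\alpha_j\end{pmatrix}
\begin{pmatrix}p&0\\ q&r\end{pmatrix}
\begin{pmatrix}0&1\\ 1&0\end{pmatrix}
=\begin{pmatrix}\rho_jr&\alpha_jp+\rho_jq\\
-\bar\alpha_jr&\rho_jp-\bar\alpha_jq\end{pmatrix},
\end{equation}
where the middle factor is the corresponding block of $b$. It is lower triangular
exactly when $q=-p\alpha_j/\rho_j$, and then its diagonal entries $\rho_jr$ and
$p/\rho_j$ are positive. Therefore
\begin{equation}\label{key}
(bx)_+=t\quad\iff\quad
\frac{\alpha_j}{\rho_j}=-\frac{b_{j+1,j}}{b_{jj}}
\quad\text{for each $2\times2$ block $\theta_j$ of $t$.}
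\end{equation}
Since $\alpha\mapsto\alpha(1-|\alpha|^2)^{-1/2}$ is a diffeomorphism of $\D$ onto
$\C$, these equations have a solution $t$ for every $b$. Since the entries
$b_{j+1,j}$ are arbitrary, they have a solution $b$ for every $t$. Hence
$\cL_x=\cT$ by Proposition \ref{orb}. This is an equality of manifolds, as
\eqref{key} shows that $b\mapsto(bx)_+$ is a submersion onto $\cT$.

(c) The leaves of a product are the products of leaves, so $\cS$ is a leaf. By
(a) and (b), $m(\cS)=\cC$. To invert $m|_\cS$, let $[M]$ denote the block diagonal
part of a matrix $M$ for the block structure of $\cT^e$. The matrix
$g^o(x^o_f)^*$ has positive diagonal entries, each equal to $1$ or to some
$\rho_j$. Its other nonzero entries are in positions $(j,j+1)$ and $(j+1,j)$ with
$j$ odd, which $[\,\cdot\,]$ discards. So $[g^o(x^o_f)^*]\in B$. For $g=g^eg^o$ we
have $[g(x^o_f)^*]=g^e[g^o(x^o_f)^*]$, because $g^e$ is block diagonal, and
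therefore
\begin{equation}\label{inv}
g^e=[\,g(x^o_f)^*\,]_+,\qquad g^o=(g^e)^*g .
\end{equation}
These formulas define a smooth left inverse of $m|_\cS$ on the open subset of $K$
where $[g(x^o_f)^*]$ is invertible. Thus $m|_\cS$ is an embedding with image
$\cC$. It is also a Poisson map into $K$, by Proposition \ref{orb}, so for each
$\varphi\in C^\infty(K)$ it carries the Hamiltonian vector field of
$\varphi\circ m|_\cS$ to that of $\varphi$. All Hamiltonian vector fields of $K$
are therefore tangent to $\cC$. This says that $\cC$ is a Poisson submanifold, and
$m|_\cS:\cS\to\cC$ is then a Poisson diffeomorphism.
\end{proof}

\begin{corollary}[Killip--Nenciu \cite{KN}]\label{kn}
The CMV matrices of given determinant form a single symplectic leaf:
$\cC=\cL_{x_f}$, where $x_f=x^e_fx^o_f$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(c), $\cC$ is a connected Poisson submanifold with
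nondegenerate bracket, so it lies in the leaf through its point $x_f$.
Conversely, given $b\in B$, write $bx^e_f=(bx^e_f)_+b'$ with $b'\in B$. Then
$(bx_f)_+=(bx^e_f)_+(b'x^o_f)_+$ by \eqref{iwa}, and this belongs to
$\cT^e\cT^o=\cC$.
\end{proof}

\begin{remark}\label{credit}
(a) For $(p,q,r)=(\rho_j,-\alpha_j,1)$, the identity \eqref{prod} is the
factorization by which Li proves the inclusion $\cT^e\subset\cL_{x^e_f}$, and
block triangularity is used in \cite{L} as well. For $p=r=1$ and
$q=-\alpha_j/\rho_j$ it is, up to conventions, the Iwasawa decomposition in
$SL(2,\C)$ with which Lu \cite[Section 2]{Lu} parametrizes two-dimensional
leaves. The factorization of $(bx_f)_+$ in the proof of Corollary \ref{kn} is
also of the kind used there. What the present note contributes is the use of
\eqref{prod} as the equivalence \eqref{key}, valid for all $b\in B$, together
with the inversion formula \eqref{inv}.

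(b) The proof describes the dressing transformations as well as their orbits.
Solving \eqref{key}, we find that the Verblunsky coefficients of $(bx^e_f)_+$ (for
$j$ even) and of $(bx^o_f)_+$ (for $j$ odd) are
\[
\alpha_j=-\frac{b_{j+1,j}}{\bigl(b_{jj}^2+|b_{j+1,j}|^2\bigr)^{1/2}} .
\]
\end{remark}

\begin{thebibliography}{CMV}

\bibitem[CMV]{CMV} Cantero, M. J., Moral, L. and Vel\'azquez, L.,
\emph{Five-diagonal matrices and zeros of orthogonal polynomials on the unit
circle}, Linear Algebra Appl. \textbf{362} (2003), 29--56.

\bibitem[KN]{KN} Killip, R. and Nenciu, I.,
\emph{CMV: the unitary analogue of Jacobi matrices},
Comm. Pure Appl. Math. \textbf{60} (2007), 1148--1188; arXiv:math/0508113.

\bibitem[L]{L} Li, L.-C.,
\emph{Some remarks on CMV matrices and dressing orbits},
Int. Math. Res. Not. (2005), no.~40, 2437--2446; arXiv:math/0507299.

\bibitem[LN]{LN} Li, L.-C. and Nenciu, I.,
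\emph{The periodic defocusing Ablowitz--Ladik equation and the geometry of
Floquet CMV matrices}, Adv. Math. \textbf{231} (2012), 3330--3388;
arXiv:1103.4596.

\bibitem[Lu]{Lu} Lu, J.-H.,
\emph{Coordinates on Schubert cells, Kostant's harmonic forms, and the
Bruhat--Poisson structure on $G/B$}, Transform. Groups \textbf{4} (1999),
355--374; arXiv:dg-ga/9610009.

\bibitem[LW]{LW} Lu, J.-H. and Weinstein, A.,
\emph{Poisson Lie groups, dressing transformations, and Bruhat decompositions},
J. Differential Geom. \textbf{31} (1990), 501--526.

\bibitem[N]{N} Nenciu, I.,
\emph{Lax pairs for the Ablowitz--Ladik system via orthogonal polynomials on the
unit circle}, Int. Math. Res. Not. (2005), no.~11, 647--686.

\bibitem[S]{S} Simon, B.,
\emph{Orthogonal polynomials on the unit circle, Parts 1 and 2},
Amer. Math. Soc. Colloq. Publ. \textbf{54}, Providence, RI, 2005.

\bibitem[So]{So} Soibelman, Ya. S.,
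\emph{The algebra of functions on a compact quantum group, and its
representations}, Leningrad Math. J. \textbf{2} (1991), 161--178.

\bibitem[STS]{STS} Semenov-Tian-Shansky, M.,
\emph{Dressing transformations and Poisson group actions},
Publ. RIMS, Kyoto Univ. \textbf{21} (1985), 1237--1260.

\end{thebibliography}

\end{document}
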